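\documentclass[11pt]{amsart}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\n}{\mathbf n}

\begin{document}
\title[Eigenvalues, diameter and Ricci curvature]{Optimal diameter bounds for eigenvalues under nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kr\"oger and Henrot--Michetti determined the optimal upper bound for $D^2\mu_k$, where $D$ is the diameter and $\mu_k$ the $k$-th Neumann eigenvalue, among convex domains and among intervals with a power-concave density. We study the same problem on all compact weighted manifolds with nonnegative $N$-Ricci curvature and empty or convex boundary. For $N\le3$ we solve it for every $k$: the Euclidean constant remains valid and optimal. This covers all closed surfaces and three-manifolds with nonnegative Ricci curvature. For $N>3$ we prove $D^2\mu_k\le(k+N/2)^2\pi^2$, and we show that the Euclidean constant is valid up to a factor tending to $1$ as $k+N\to\infty$. The known bound, due to Cheng, is of order $k^2N^2$.
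\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a smooth, compact, connected Riemannian manifold of dimension $n\ge1$, possibly with boundary, and let $D(M)$ be its diameter. Given $V\in C^\infty(M)$, we put $dm=e^{-V}d\mathrm{vol}$ and $L=\Delta-\nabla V\cdot\nabla$. The problem
\[
-Lu=\mu u\ \text{ in }M,\qquad \partial_\n u=0\ \text{ on }\partial M,
\]
where $\n$ is the outer normal, has eigenvalues $0=\mu_0(M)<\mu_1(M)\le\cdots$ given by
\begin{equation}\label{minmax}
\mu_k(M)=\min_{\substack{E\subset H^1(M)\\ \dim E=k+1}}\ \max_{0\ne u\in E}R(u),
\qquad R(u)=\frac{\int_M|\nabla u|^2dm}{\int_Mu^2\,dm}.
\end{equation}

We are interested in the largest possible value of $D(M)^2\mu_k(M)$. In Euclidean space the answer is known. For $N>1$ set $\nu=\frac N2-1$, and let $j_{\nu,i}$ be the $i$-th positive zero of the Bessel function $J_\nu$. For $k\ge1$ put $m_1=\lceil\frac{k+1}2\rceil$, $m_2=\lfloor\frac{k+1}2\rfloor$ and
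\[
\kappa_k(N)=\begin{cases}
2j_{\nu,1}+(k-1)\pi&\text{if }1<N\le3,\\
j_{\nu,m_1}+j_{\nu,m_2}&\text{if }N\ge3.
\end{cases}
\]
P.~Kr\"oger \cite{K99} proved that $\kappa_k(n)^2$ is the optimal bound for convex domains of $\mathbb R^n$. A.~Henrot and M.~Michetti \cite{HM} proved that $\kappa_k(\alpha+1)^2$ is the optimal bound for domains whose profile function (the measure of the slices orthogonal to a diameter) has a concave $\frac1\alpha$-th power, $\alpha\ge1$. Their proof maximizes $\mu_k$ over intervals carrying such a density. D.~Bucur, A.~Gentile and A.~Henrot \cite{BGH} recently added a remainder term to Kr\"oger's inequality, and extended it to convex sets with power-concave weights. All these convex sets and intervals, up to smoothing, belong to the following class.

\begin{definition}
For $N>1$, let $\mathcal M_N$ be the class of weighted manifolds as above such that $n\le N$, the boundary is empty or convex (its second fundamental form satisfies $\II\ge0$), and
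\[
\Ric+\nabla^2V-\frac{dV\otimes dV}{N-n}\ge0 .
\]
For $n=N$ this means that $V$ is constant and $\Ric\ge0$. We set
\[
S_k(N)=\sup\{D(M)^2\mu_k(M):\ M\in\mathcal M_N\}.
\]
\end{definition}

The classes $\mathcal M_N$ increase with $N$. An interval belongs to $\mathcal M_{\alpha+1}$ exactly when $e^{-V/\alpha}$ is concave, so the problem of \cite{HM} is the case $n=1$ of ours.

For curved spaces the basic result is that of S.~Y.~Cheng \cite{Cheng}. His comparison theorem, applied to $k+1$ disjoint balls, gives
\begin{equation}\label{cheng}
S_k(N)\le4k^2j_{\nu,1}^2 .
\end{equation}
See \cite{HKP} for a discussion and versions with boundary, and \cite{DDMT} for the extension to metric measure spaces. Inequality \eqref{cheng} is optimal for $k=1$. To our knowledge, for $k\ge2$ the optimal constant was not known even for closed convex surfaces. Our first result is the following.

\begin{theorem}\label{tA}
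Let $1<N\le3$ and $k\ge1$. Every $M\in\mathcal M_N$ satisfies
\[
D(M)^2\mu_k(M)\le\big(2j_{\nu,1}+(k-1)\pi\big)^2,
\]
and this is optimal: $S_k(N)=\kappa_k(N)^2$. For $N=2,3$ the bound is approached by collapsing metrics of nonnegative sectional curvature on the sphere $\mathbb S^N$.
\end{theorem}

\begin{corollary}
Let $M$ be a compact connected manifold with $\Ric\ge0$ and empty or convex boundary. The eigenvalues of its Laplacian satisfy the optimal bounds:
\begin{itemize}
\item if $n=2$, then $D(M)^2\mu_k(M)\le(2j_{0,1}+(k-1)\pi)^2$;
\item if $n=3$, then $D(M)^2\mu_k(M)\le(k+1)^2\pi^2$.
\end{itemize}
\end{corollary}

In higher dimensions we obtain an explicit bound, and we determine $S_k(N)$ asymptotically in every regime.

\begin{theorem}\label{tB}
Let $N>3$ and $k\ge1$. Then $S_k(N)\ge\kappa_k(N)^2$, and:
\begin{enumerate}[\upshape(i)]
\item $S_k(N)\le\big(k+\frac N2\big)^2\pi^2$;
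\item $\displaystyle\limsup_{k\to\infty}\big(\sqrt{S_k(N)}-\kappa_k(N)\big)\le\frac{\pi}{4(N-2)}$;
\item $S_k(N)\le(1+CN^{-1/3})\,\kappa_k(N)^2$, where $C$ is an absolute constant.
\end{enumerate}
In particular $S_k(N)/\kappa_k(N)^2\to1$ as $k+N\to\infty$.
\end{theorem}

Thus the coefficient $4j_{\nu,1}^2\sim N^2$ of $k^2$ in \eqref{cheng} is replaced by the optimal, dimension-free value $\pi^2$. We conjecture that $S_k(N)=\kappa_k(N)^2$ always holds. For $N>3$ and $k\ge2$ we do not prove this equality.

Let us explain where the difficulty lies. The Euclidean proofs use test functions of one linear coordinate, together with the Brunn--Minkowski inequality. A manifold has no linear coordinate. A distance function is no substitute, since the area of the distance spheres need not have any concave power; a flat square torus is an example. We get around this in two ways.

For $N\le3$ we give up explicit test functions. In Section~\ref{s3} we show that every geodesic annulus of width $\pi$ has first Dirichlet eigenvalue at most $1$, by means of the second variation of a conformally changed length. This technique is that of Y.~Shen and R.~Ye \cite{SY}, and it underlies the spectral Bonnet--Myers theorems, see \cite{AX}. For three-dimensional torical bands, the corresponding width estimate is a case of \cite[Theorem 1.1]{CS}. The point here is that it is exactly the estimate which produces Kr\"oger's constant.

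For general $N$ we construct, in Section~\ref{s4}, a replacement for the linear coordinate. It solves a double obstacle problem between two distance functions. Such obstacle problems were used by N.~Gigli and S.~Mosconi \cite{GM} to produce functions with bounded Laplacian. We show that the associated profile function satisfies a second order differential inequality close to that of Brunn--Minkowski. The upper bounds of Theorem~\ref{tB} follow in Section~\ref{s5}. The lower bound $S_k(N)\ge\kappa_k(N)^2$ in both theorems is proved in Section~\ref{s6}.

\section{Links between $\mu_k(M)$ and the distance functions}\label{s2}

In Sections \ref{s2}--\ref{s5} we fix $M\in\mathcal M_N$ and two distinct interior points $p,q$. We write $d_p,d_q$ for the distances from them, and $D=d(p,q)$. Since $D$ can be taken arbitrarily close to $D(M)$, it suffices to bound $D^2\mu_k(M)$. By rescaling the metric we may give $D$ any value. Integrals over $M$ are taken with respect to $m$.

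We use two classical facts. First, in a compact manifold with convex boundary, any two interior points are joined by a minimizing geodesic lying in the interior \cite{BCGS}. Hence polar coordinates $(r,\xi)$, $0<r<c(\xi)$, centred at $p$ cover an open set of full measure, on which $d_p=r$ is smooth and
\[
dm=J(r,\xi)\,dr\,d\xi,\qquad Ld_p=\partial_rJ/J .
\]
Second, by the weighted Bishop comparison theorem \cite{Q}, the function $h=J^{1/(N-1)}$ is concave in $r$ on $(0,c(\xi))$.

Since $h$ is positive and concave, $h/r$ is nonincreasing and $\partial_rh\le h/r$. Therefore
\begin{equation}\label{bishop}
\partial_rJ\le\frac{N-1}{r}J,\qquad\text{and for }N\ge2,\quad
r\mapsto\frac{(\partial_rJ)_+}{r^{N-2}}\ \text{ is nonincreasing.}
\end{equation}
Integrating by parts along each ray gives
\begin{equation}\label{lap}
-\int_M\nabla\eta\cdot\nabla d_p\le(N-1)\int_M\frac{\eta}{d_p}
\qquad\text{for all Lipschitz }\eta\ge0\text{ with }\eta(p)=0.
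\end{equation}
The same statements hold at $q$.

For a relatively open set $\Omega\subset M$, let $\lambda(\Omega)$ be the infimum of $R(u)$ over the nonzero $u\in H^1(M)$ which vanish a.e.\ outside $\Omega$. By \eqref{minmax},
\begin{equation}\label{disjoint}
\mu_k(M)\le\max_{0\le i\le k}\lambda(\Omega_i)\qquad\text{if }\Omega_0,\dots,\Omega_k\text{ are pairwise disjoint.}
\end{equation}

\begin{lemma}[Cheng \cite{Cheng}]\label{lball}
We have $\lambda(\{d_p<j_{\nu,1}\})\le1$.
\end{lemma}

\begin{proof}
The function $U(r)=r^{-\nu}J_\nu(r)$ solves $U''+\frac{N-1}rU'+U=0$, with $U'(0)=0$ and $U'\le0\le U$ on $[0,j_{\nu,1}]$. Apply \eqref{lap} to $\eta=-(UU')(d_p)$, extended by zero outside the ball. This gives $\int U'(d_p)^2\le\int U(d_p)^2$, both integrals being over the ball.
\end{proof}

\section{Sharp upper bounds for $N\le3$}\label{s3}

In this section we prove the inequality of Theorem~\ref{tA}. The main step is the following estimate.

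\begin{proposition}\label{pband}
Let $M\in\mathcal M_3$ and $0<a<b<D$. Then
\[
\lambda(\{a<d_p<b\})\le\frac{\pi^2}{(b-a)^2}.
\]
\end{proposition}

\begin{proof}
Fix $0<\lambda<\lambda(\{a<d_p<b\})$ and $a<a'<b'<b$, and let $\mathcal K=\{a'\le d_p\le b'\}$. It is enough to prove $\lambda\le\pi^2/(b'-a')^2$.

\smallskip
{\bf 1st step: a positive supersolution.}
Let $W\ge0$ be a smooth function with zero set $\mathcal K$. For some integer $i$, the first Neumann eigenvalue of $-L+iW$ exceeds $\lambda$. Otherwise a subsequence of the normalized ground states would converge, weakly in $H^1$ and strongly in $L^2$, to a nonzero function vanishing outside $\mathcal K$ with Rayleigh quotient at most $\lambda$. For this $i$ the ground state $u$ is smooth and positive on $M$, with $\partial_\n u=0$ and $Lu\le-\lambda u$ on $\mathcal K$. Put $\psi=\log u$ and $f=2\psi$. Then
\begin{equation}\label{super}
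L\psi\le-\lambda-|\nabla\psi|^2\quad\text{on }\mathcal K.
\end{equation}

\smallskip
{\bf 2nd step: second variation.}
Since $\partial_\n f=0$, the boundary is convex also for the metric $e^{2f}g$. So $p$ and $q$ are joined by an interior curve minimizing $\int e^fds$. This curve has a subarc $\sigma:[0,l]\to\mathcal K$, parametrized by $g$-arclength, with $l\ge b'-a'$. We write $T=\dot\sigma$, use primes for derivatives along $\sigma$, and denote by $\nabla^\perp$ the part of the gradient normal to $T$.

The Euler--Lagrange equation is $\nabla_TT=\nabla^\perp f$. For a normal field $X$ vanishing at the endpoints, the second variation is
\[
\int_0^le^f\Big(|(\nabla_TX)^\perp|^2-\mathrm{Rm}(X,T,T,X)+\nabla^2f(X,X)-(X\cdot\nabla f)^2\Big)ds\ge0 .
\]
Let $\varphi(0)=\varphi(l)=0$. We sum this over $X=\varphi e_i$, where $e_1,\dots,e_{n-1}$ is an orthonormal normal frame which is parallel for the normal connection. Since $f''=\nabla^2f(T,T)+|\nabla^\perp f|^2$, we get
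\begin{equation}\label{index}
\int_0^le^f\Big((n-1)\varphi'^2+\varphi^2\big(\Delta f-\Ric(T,T)-f''\big)\Big)ds\ge0 .
\end{equation}
We claim that
\begin{equation}\label{index3}
\int_0^le^f\Big(2\varphi'^2+\varphi^2(Lf-f'')\Big)ds\ge0 .
\end{equation}
For $n=3$ this is immediate. For $n<3$, the identity $V''=\nabla^2V(T,T)+\nabla V\cdot\nabla^\perp f$ and the curvature assumption give
\[
\Delta f-\Ric(T,T)\le Lf+e^{-f}(e^fV')'-\frac{V'^2}{3-n}.
\]
Moreover,
\[
\int_0^l\varphi^2\Big((e^fV')'-\frac{e^fV'^2}{3-n}\Big)
=\int_0^le^f\Big(-2\varphi\varphi'V'-\frac{\varphi^2V'^2}{3-n}\Big)
\le(3-n)\int_0^le^f\varphi'^2 .
\]
Together with \eqref{index}, this proves \eqref{index3}.

\smallskip
{\bf 3rd step: choice of $\varphi$.}
Take $\varphi=y/u$ with $y(s)=\sin(\pi s/l)$. By \eqref{super} and \eqref{index3},
\[
0\le\int_0^l\Big((y'-y\psi')^2-y^2(\lambda+\psi'^2+\psi'')\Big)ds
=\int_0^l\Big(y'^2-\lambda y^2-(y^2\psi')'\Big)ds .
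\]
The last term integrates to zero. Hence $\lambda\le\pi^2/l^2\le\pi^2/(b'-a')^2$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{tA}]
Write $j=j_{\nu,1}$ and normalize $D=2j+(k-1)\pi$. By the triangle inequality, the $k+1$ sets
\[
\{d_p<j\},\qquad\{j+(i-1)\pi<d_p<j+i\pi\}\quad(1\le i\le k-1),\qquad\{d_q<j\}
\]
are pairwise disjoint. Since $\mathcal M_N\subset\mathcal M_3$, Lemma~\ref{lball} and Proposition~\ref{pband} show that each has $\lambda\le1$. By \eqref{disjoint}, $\mu_k(M)\le1$.
\end{proof}

\begin{remark}
The same partition extends the inequality of \cite{HM} for Euclidean domains to $0<\alpha<1$, with no smoothness assumption on the profile function $w$. Indeed, let $w^{1/\alpha}$ be concave, with $\alpha=N-1\le2$. The proof of Lemma~\ref{lball} applies to the two end intervals. The function $\rho=\sqrt w$ is concave, so for a sine arch $y$ on one of the other intervals,
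\[
\int\big((y/\rho)'\big)^2w=\int y'^2-\int\rho'\,(y^2/\rho)'\le\int y'^2=\int(y/\rho)^2w .
\]
\end{remark}

\section{A profile function for $M$}\label{s4}

In a Euclidean convex domain, the linear coordinate along the segment $[p,q]$ lies between $D-d_q$ and $d_p$. We look for a function on $M$ with the same property, which is harmonic where it touches neither of these obstacles. For a function $v$ on $M$ we write
\[
\Pi v=\max\{D-d_q,\min\{v,d_p\}\}.
\]
We begin with a penalized problem, in a form general enough to be used twice.

\begin{lemma}\label{ltheta}
Let $c>0$, $\delta\ge0$ and $\Lambda=2N(1+\delta)/c$. Let $\chi:M\to[0,1]$ be Lipschitz, with $\chi=1$ wherever $\delta\min\{d_p,d_q\}^2\le c$. There is $\theta\in C^2(M)$ with $\partial_\n\theta=0$ and $|\nabla\theta|\le1$ such that
\begin{equation}\label{barrier}
D-\sqrt{d_q^2+c}\le\theta\le\sqrt{d_p^2+c}
\end{equation}
and
\begin{equation}\label{eqtheta}
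L\theta=H\max\{\chi,|\nabla\theta|^2\},\qquad\text{where }H=\Lambda(\theta-\Pi\theta).
\end{equation}
The function $H$ is $2\Lambda$-Lipschitz and satisfies
\begin{equation}\label{Hbound}
-\frac{N(1+\delta)}{d_q}\le H\le\frac{N(1+\delta)}{d_p}.
\end{equation}
\end{lemma}

\begin{proof}
Denote the two bounds in \eqref{barrier} by $\underline\theta\le\overline\theta$, and set
\[
F(v)=\Lambda(v-\Pi v)\max\big\{\chi,\min\{|\nabla v|^2,1\}\big\}.
\]

{\bf 1st step: barriers.}
Let $b(r)=\sqrt{r^2+c}$, so that $b''+(N-1)b'/r\le N/b$ and $b-r\ge c/(2b)$. Where $\chi<1$ we have $|\nabla\overline\theta|^2=d_p^2/(d_p^2+c)\ge1/(1+\delta)$. Therefore $F(\overline\theta)\ge N/\overline\theta$ a.e. Applying \eqref{lap} to $\eta\,b'(d_p)$, we find
\begin{equation}\label{supersol}
-\int_M\nabla\eta\cdot\nabla\overline\theta\le\int_M\eta F(\overline\theta)
\end{equation}
for Lipschitz $\eta\ge0$, and by density for all $0\le\eta\in H^1(M)$. In the same way, $\underline\theta$ satisfies the opposite inequality.

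\smallskip
{\bf 2nd step: existence.}
Let $\mathcal Tv=\max\{\underline\theta,\min\{v,\overline\theta\}\}$. With Neumann conditions, the map
\[
v\mapsto(1-L)^{-1}\big(\mathcal Tv-F(\mathcal Tv)\big)
\]
is continuous on $H^1(M)$, and its image is bounded in $H^2(M)$. By Schauder's theorem it has a fixed point $\theta$. Testing the equation with $\eta=(\theta-\overline\theta)_+$ and using \eqref{supersol} gives $\int_M(\eta^2+|\nabla\eta|^2)\le0$. Thus $\theta\le\overline\theta$, and similarly $\theta\ge\underline\theta$. Hence $L\theta=F(\theta)$. Elliptic regularity gives $\theta\in W^{2,s}$ for all $s<\infty$, then $F(\theta)\in W^{1,s}$, and finally $\theta\in W^{3,s}$. In particular $\theta\in C^2(M)$.

\smallskip
{\bf 3rd step: the gradient bound.}
Let $P=|\nabla\theta|^2$. On the open set $\{P>1\}$ we have $L\theta=\Lambda(\theta-\Pi\theta)$, and $\nabla\Pi\theta$ is a.e.\ one of $\nabla\theta$, $\nabla d_p$, $-\nabla d_q$. By Bochner's formula,
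\[
\tfrac12LP\ge\nabla\theta\cdot\nabla L\theta\ge0\quad\text{a.e. on }\{P>1\}.
\]
On the boundary, $\partial_\n P=-2\,\II(\nabla\theta,\nabla\theta)\le0$. Multiplying by $(P-1)_+$ and integrating, we see that $(P-1)_+$ is constant. It vanishes at a maximum point of $\theta$, so $P\le1$.

This gives \eqref{eqtheta} and the Lipschitz bound for $H$. Finally, \eqref{Hbound} follows from \eqref{barrier} and $b(r)-r\le c/(2r)$.
\end{proof}

The next proposition takes the place of the Brunn--Minkowski inequality.

\begin{proposition}\label{pprofile}
Let $N\ge2$. There are a $1$-Lipschitz function $\phi$ on $M$ and a positive, locally Lipschitz function $w$ on $(0,D)$ such that
\begin{equation}\label{push}
\int_M\eta(\phi)|\nabla\phi|^2=\int_0^D\eta\,w\,dt\qquad\text{for all }\eta\in C_c(0,D).
\end{equation}
Moreover $w'=A-B$, where $A,B\ge0$ and:
\begin{enumerate}[\upshape(a)]
\item $A(t)/t^{N-2}$ is nonincreasing and $B(t)/(D-t)^{N-2}$ is nondecreasing;
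\item $tA+(D-t)B\le(N-1)w$ a.e.
\end{enumerate}
\end{proposition}

\begin{proof}
If $M$ is an interval, let $\phi$ be the signed distance from $p$ in the direction of $q$, and take $w=e^{-V}$, $A=(w')_+$, $B=(w')_-$. Properties (a) and (b) follow as in \eqref{bishop}. If $M$ is a circle, then $V$ is constant and we take $\phi=d_p$. From now on $n\ge2$.

\smallskip
{\bf 1st step: the obstacle problem.}
Apply Lemma~\ref{ltheta} with $\delta=0$ and $\chi\equiv1$, and let $c\to0$. The bounds in \eqref{Hbound} belong to $L^{3/2}$. Along a subsequence, $\theta\to\phi$ uniformly and $H\rightharpoonup K$ weakly in $L^{3/2}$. The function $\phi$ is $1$-Lipschitz, $D-d_q\le\phi\le d_p$, and
\begin{equation}\label{weak}
\int_M\nabla\zeta\cdot\nabla\phi=-\int_M\zeta K\qquad\text{for all Lipschitz }\zeta .
\end{equation}
Put $C_p=\{\phi=d_p\}$ and $C_q=\{\phi=D-d_q\}$. Since $H\le0$ wherever $\theta\le d_p$, we have $K\le0$ a.e.\ outside $C_p$. Likewise $K\ge0$ a.e.\ outside $C_q$.

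By \eqref{weak}, $\phi\in W^{2,3/2}_{\rm loc}$ in the interior of $M$. The gradient of a Sobolev function vanishes a.e.\ on its zero set. We apply this twice to $\phi-d_p$, on the open set where $d_p$ is smooth, and obtain $\nabla\phi=\nabla d_p$ and $K=Ld_p$ a.e.\ on $C_p$. Arguing in the same way on $C_q$, we conclude that
\begin{equation}\label{Kpm}
K_+=\mathbf 1_{C_p}(Ld_p)_+,\qquad K_-=\mathbf 1_{C_q}(Ld_q)_+,\qquad
|\nabla\phi|=1\ \text{ a.e. on }\{K\ne0\}.
\end{equation}

\smallskip
{\bf 2nd step: monotonicity.}
By \eqref{Kpm}, the image of the measure $K_+m$ under $\phi$ has on $(0,D)$ the density
\[
A(t)=\int_{E_t}\big(\partial_rJ(t,\xi)\big)_+\,d\xi,
\qquad E_t=\{\xi:\ t<c(\xi),\ \exp_p(t\xi)\in C_p\}.
\]
Since $\phi$ is $1$-Lipschitz and $\phi(p)=0$, a minimizing geodesic from $p$ to a point of $C_p$ lies entirely in $C_p$. So the sets $E_t$ shrink as $t$ increases. By \eqref{bishop}, $A(t)/t^{N-2}$ is nonincreasing. We define $B$ as the density of the image of $K_-m$, and the same argument at $q$ completes the proof of (a). Being also integrable, $A$ and $B$ are locally bounded.

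\smallskip
{\bf 3rd step: the profile.}
Let $w$ be the image of the measure $|\nabla\phi|^2m$ under $\phi$, restricted to $(0,D)$. Taking $\zeta=\eta(\phi)$ in \eqref{weak}, with $\eta\in C_c^\infty(0,D)$, gives $w'=A-B$ in the sense of distributions. So $w$ is a locally Lipschitz function. By \eqref{bishop} and \eqref{Kpm},
\[
\phi K_++(D-\phi)K_-\le(N-1)|\nabla\phi|^2\quad\text{a.e.},
\]
which is (b). Since $\phi$ takes every value in $[0,D]$, $w$ is not identically zero. By (b), $|w'|\le Cw$ on each compact subinterval, and Gronwall's lemma gives $w>0$.
\end{proof}

\section{Upper bounds for $N>3$}\label{s5}

In this section we prove statements (i)--(iii) of Theorem~\ref{tB}. We put $\beta=N-2$. The first two statements come from a comparison with a Schr\"odinger operator on an interval.

\begin{lemma}\label{lschr}
Let $\phi,w$ be as in Proposition~\ref{pprofile}. For $y\in C_c^\infty(0,D)$, let $u=(y/\sqrt w)\circ\phi$. Then $\int_Mu^2\ge\int_0^Dy^2$ and $\int_M|\nabla u|^2\le\int_0^D(y'^2+Qy^2)$, where
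\[
Q(t)=\frac{\beta^2}4\Big(\frac1{t^2}+\frac1{(D-t)^2}\Big)+\frac{\beta}{2t(D-t)}.
\]
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{push} and $|\nabla\phi|\le1$. Also by \eqref{push},
\[
\int_M|\nabla u|^2=\int_0^D\Big(y'^2-\frac{w'}2\Big(\frac{y^2}w\Big)'-\frac{w'^2}{4w^2}\,y^2\Big)dt .
\]
Write $s=D-t$, $a=A/w$ and $b=B/w$. Property (a) gives $w''\le\beta(A/t+B/s)$ in the sense of measures. Hence the right-hand side is at most $\int_0^D(y'^2+Q_0y^2)$, with
\[
Q_0=\frac\beta2\Big(\frac at+\frac bs\Big)-\frac{(a-b)^2}4
=\frac\beta2\Big(\frac1t-\frac1s\Big)(a-b)-\frac{(a-b)^2}4+\frac\beta2\,\frac{ta+sb}{ts}.
\]
We maximize the first two terms over $a-b$, and use (b) in the form $ta+sb\le\beta+1$. This gives
\[
Q_0\le\frac{\beta^2}4\Big(\frac1t-\frac1s\Big)^2+\frac{\beta(\beta+1)}{2ts}=Q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tB} \upshape(i) and (ii)]
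Normalize $D=\pi$. For $\gamma\ge1$, the operator $-\frac{d^2}{dt^2}+\gamma(\gamma-1)/\sin^2t$ with form domain $H^1_0(0,\pi)$ has eigenvalues $(i+\gamma)^2$, $i\ge0$. Its eigenfunctions are $\sin^\gamma t\;C_i^{(\gamma)}(\cos t)$, where the $C_i^{(\gamma)}$ are Gegenbauer polynomials. We approximate the first $k+1$ of them in $H_0^1$ by compactly supported functions. Then Lemma~\ref{lschr} and \eqref{minmax} show that, for any constant $C_0\ge0$,
\begin{equation}\label{PT}
Q\le\frac{\gamma(\gamma-1)}{\sin^2t}+C_0\quad\Longrightarrow\quad\mu_k(M)\le(k+\gamma)^2+C_0 .
\end{equation}
With $s=\pi-t$, we have
\[
\frac2{ts}\le\frac1{t^2}+\frac1{s^2}\le\sum_{i\in\mathbb Z}\frac1{(t-i\pi)^2}=\frac1{\sin^2t}.
\]
So $Q\le\beta(\beta+1)/(4\sin^2t)$. The choice $\gamma=N/2$ gives $\gamma(\gamma-1)=\beta(\beta+2)/4$, and (i) follows from \eqref{PT}.

For (ii), note that $\frac1{ts}=\frac1\pi(\frac1t+\frac1s)\le\frac{\epsilon}{\sin^2t}+C_\epsilon$ for every $\epsilon>0$. Thus \eqref{PT} applies whenever $\gamma\geq1$ and $\gamma(\gamma-1)>\beta^2/4$, with $C_0$ depending only on $\gamma$ and $N$. Consequently
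\[
\limsup_{k\to\infty}\big(\sqrt{S_k(N)}-k\pi\big)\le\frac\pi2\big(1+\sqrt{1+\beta^2}\big)\le\frac{(N-1)\pi}2+\frac\pi{4\beta}.
\]
McMahon's formula $j_{\nu,i}=(i+\frac\nu2-\frac14)\pi+o(1)$ gives $\kappa_k(N)-k\pi\to(N-1)\pi/2$. This proves (ii).
\end{proof}

For (iii) we keep the penalization weak, so that $H$ varies slowly, and we build $H$ into the test functions.

\begin{proof}[Proof of Theorem \ref{tB} \upshape(iii)]
Below, $C$ denotes absolute constants. Since $\kappa_k(N)\ge(k+1)\pi$, statement (i) settles the case $N<4$. So let $\nu\ge1$, and write $j_i=j_{\nu,i}$. We use the following standard facts \cite{W}: $j_1>\nu$, the gaps $j_{i+1}-j_i$ decrease, and $\tau:=j_2-j_1\le C\nu^{1/3}$.

Normalize $D=j_{m_1+1}+j_{m_2+1}$. We apply Lemma~\ref{ltheta} with
\[
\delta=\nu^{-1/2},\qquad c=\delta\nu^2/3,\qquad\text{so that }\Lambda\le C\nu^{-1/2}.
\]
We take $\chi=1$ where $\min\{d_p,d_q\}^2\le\nu^2/3$, and $\chi=0$ where $\min\{d_p,d_q\}^2\ge2\nu^2/3$. By \eqref{barrier}, $\theta$ takes every value in $[\nu,D-\nu]$. On the set $\{\nu\le\theta\le D-\nu\}$, \eqref{barrier} also gives
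\[
d_p^2\ge(1-\delta/3)\theta^2,\qquad d_q^2\ge(1-\delta/3)(D-\theta)^2 .
\]
So $\chi=0$ there, and \eqref{eqtheta} and \eqref{Hbound} become
\begin{equation}\label{mid}
L\theta=H|\nabla\theta|^2,\qquad\frac{H^2}4\le\frac{(1+C\delta)\,\nu^2}{\min\{\theta,D-\theta\}^2}.
\end{equation}

Consider the $k+1$ nonempty disjoint sets
\[
\{j_i<\theta<j_{i+1}\}\quad(1\le i\le m_1),\qquad\{j_i<D-\theta<j_{i+1}\}\quad(1\le i\le m_2).
\]
We treat a set $\Omega$ of the first kind; the others are symmetric. Since $|m_1-m_2|\le1$, on $\Omega$ we have $\theta\le\min\{\theta,D-\theta\}+\tau$. As $\tau/\nu\le C\delta$, \eqref{mid} yields
\[
\frac{H^2}4\le\frac{\nu^2-1/4}{\theta^2}+C\delta\quad\text{on }\Omega .
\]
The function $Z(t)=\sqrt t\,J_\nu(t)$ satisfies $-Z''/Z=1-(\nu^2-\frac14)/t^2$. On $\Omega$, with $Z$ and its derivatives evaluated at $\theta$, define
\[
\Phi=\tfrac12H(\theta-j_i),\qquad Y=Z'-\tfrac12HZ,\qquad u=e^{-\Phi}Z,\qquad X=e^{-2\Phi}ZY\,\nabla\theta .
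\]
Extended by zero, $u$ and $X$ are Lipschitz, and $X$ is tangent to $\partial M$. Let $E=\frac12(\theta-j_i)\nabla H$, and let $\operatorname{div}_m$ be the divergence with respect to $m$. Using $L\theta=H|\nabla\theta|^2$, we compute
\begin{align*}
e^{2\Phi}|\nabla u|^2&=Y^2|\nabla\theta|^2-2ZY\,E\cdot\nabla\theta+Z^2|E|^2,\\
e^{2\Phi}\operatorname{div}_mX&=\big(Y^2-\tfrac14H^2Z^2+ZZ''\big)|\nabla\theta|^2-2ZY\,E\cdot\nabla\theta-\tfrac12Z^2\,\nabla H\cdot\nabla\theta .
\end{align*}
Since $\int_M\operatorname{div}_mX=0$, $|\nabla\theta|\le1$ and $|\nabla H|\le2\Lambda$, it follows that
\begin{align*}
\int_M|\nabla u|^2&=\int_\Omega u^2\Big[\Big(\frac{H^2}4-\frac{Z''}Z\Big)|\nabla\theta|^2+|E|^2+\frac12\nabla H\cdot\nabla\theta\Big]\\
&\le(1+C\delta+\Lambda^2\tau^2+\Lambda)\int_Mu^2 .
\end{align*}
By \eqref{disjoint}, $\mu_k(M)\le1+C\nu^{-1/3}$. Since $D\le\kappa_k(N)+2\tau$ and $\kappa_k(N)>2\nu$, this proves (iii).

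Finally, (i) and (iii) give
\[
\frac{S_k(N)}{\kappa_k(N)^2}\le\min\Big\{\Big(1+\frac N{2k}\Big)^2,\ 1+CN^{-1/3}\Big\},
\]
and the right-hand side tends to $1$ as $k+N\to\infty$.
\end{proof}

\section{Examples of collapsing manifolds}\label{s6}

It remains to prove the lower bounds in Theorems~\ref{tA} and~\ref{tB}. We build the examples from the extremal profiles of \cite{K99,HM}.

\begin{proposition}
For all $N>1$ and $k\ge1$ we have $S_k(N)\ge\kappa_k(N)^2$. If $N$ is an integer, the same lower bound holds for the supremum over smooth unweighted metrics of nonnegative sectional curvature on $\mathbb S^N$.
\end{proposition}

\begin{proof}
Let $D=\kappa_k(N)$ and $j_i=j_{\nu,i}$. We define a concave function $h$ on $[0,D]$, and points $t_1<\dots<t_k$, as follows.
\begin{itemize}
\item If $N\le3$, then $h=\min\{t/j_1,\,1,\,(D-t)/j_1\}$ and $t_i=j_1+(i-1)\pi$.
\item If $N>3$, then $h=\min\{t/j_{m_1},\,(D-t)/j_{m_2}\}$, and the points are $j_i$ for $i\le m_1$ and $D-j_i$ for $i<m_2$.
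\end{itemize}
Put $w=h^{N-1}$. On each of the $k+1$ subintervals, the equation $(wU')'+wU=0$ has a positive solution vanishing at the adjacent points $t_i$. It is $|t^{-\nu}J_\nu(t)|$, its reflection under $t\mapsto D-t$, or a sine arch. It is decreasing on the first subinterval and increasing on the last. For any weight $\omega$ we have Picone's identity
\begin{equation}\label{picone}
\omega(v'^2-v^2)=\omega U^2\Big(\Big(\frac vU\Big)'\Big)^2+\Big(\frac{\omega U'}{U}v^2\Big)'-\frac{(\omega U')'+\omega U}{U}\,v^2 .
\end{equation}

Fix a small $\delta>0$, and integrate \eqref{picone} over $I=[\delta,D-\delta]$ with $\omega=w$. The terms at the two ends of $I$ are nonnegative. Hence
\begin{equation}\label{poinc}
\int_Iv'^2\omega\ge\int_Iv^2\omega\qquad\text{for all Lipschitz }v\text{ with }v(t_1)=\dots=v(t_k)=0 .
\end{equation}
We round off the corners of $h$, keeping it concave and changing it by a factor arbitrarily close to $1$. This gives an interval in $\mathcal M_N$ of length $D-2\delta$. Since \eqref{poinc} imposes only $k$ linear conditions, this interval has $\mu_k\ge1-o(1)$. Letting $\delta\to0$ proves the first claim.

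Now let $N$ be an integer. For small $\epsilon>0$, put $\rho=\min\{t-\delta,\ \epsilon h,\ D-\delta-t\}$ on $I$, and $\omega=\rho^{N-1}$. We have $\rho'/\rho\ge h'/h$ on the first subinterval, the opposite inequality on the last, and equality elsewhere. Therefore $(\omega U')'+\omega U\le0$ on each subinterval, and \eqref{poinc} holds for this $\omega$ too.

After rounding off the corners of $\rho$ in the same way, $dt^2+\rho^2g_{\mathbb S^{N-1}}$ is a smooth metric on $\mathbb S^N$, flat near the poles, with diameter at least $D-2\delta$. Its sectional curvature is nonnegative because $\rho''\le0$ and $|\rho'|\le1$. Functions with zero mean on every slice $\{t=\mathrm{const}\}$ have Rayleigh quotient at least $(N-1)/\max\rho^2\ge1$. They are orthogonal to the functions of $t$, both in $L^2$ and for the Dirichlet form. Hence \eqref{poinc} again gives $\mu_k\ge1-o(1)$, and we let $\delta\to0$.
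\end{proof}

\end{document}
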